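\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
\Large\textbf{GEODESIC COMPLETENESS OF INFLATIONARY COSMOLOGY IN GAUGE THEORIES OF GRAVITATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{flushright}
\begin{minipage}{\textwidth}\small
\textbf{Abstract.} The generalized Friedmann equations of gauge theories of gravitation are
studied without approximations for radiation and a scalar field with an arbitrary potential
$V\ge0$. For flat, open and closed models, necessary and sufficient conditions are proved for
almost all solutions to exist for all times and to be geodesically complete. For
$V\sim|\phi|^n$, almost all flat and open models are complete exactly when $n\le4$, and they
then bounce. For closed models with little radiation the thresholds are $n\le2$ for existence and
$n\le4/3$ for completeness. Thus, contrary to earlier conclusions, the quadratic and quartic
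potentials admit open sets of singular closed models.
\end{minipage}
\end{flushright}

\section{Introduction}

Inflation does not by itself remove the cosmological singularity of general relativity (GR)
\cite{BGV}. With a scalar field $\phi$ of potential $V$ and radiation of density $\rho_r$, only
closed models of GR can bounce. A bounce requires $V>\dot\phi^2+\rho_r$, whereas compression
normally makes the kinetic energy dominant \cite{BGKZ,M03}.

In the Poincar\'e and metric-affine gauge theories of gravitation (GTG) the Friedmann equations
acquire a parameter $\beta$ of inverse energy density \cite{M80,MG00}. For $\beta<0$ cosmological
solutions obey
\[
|\beta|\dot\phi^2\le\Omega(\phi),\qquad \Omega=1+4|\beta|V,
\]
with equality on two bounds $L_\pm$. Minkevich \cite{M03} glued solutions on these bounds and
argued that an essential part of the flat, open and closed models bounce. The singular solutions
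found there and by Vereshchagin \cite{V03} run along $L_\pm$. They were later discarded, because
the derivative of the Hubble parameter $H$ jumps when a solution starts to run along a bound,
while a solution that only touches it is smooth \cite{V04,M06}. It was concluded that all
cosmological solutions are regular, without specifying the potential \cite{V04,M06,MG05}. This
conclusion rests on a local study of $L_\pm$ and on numerical examples. Neither shows that a given
solution reaches a bound, or that it stays regular afterwards. The same equations arise in
Palatini gravity with a term quadratic in the scalar curvature, where bounces were studied for
perfect fluids \cite{BOS,BO,Koi}.

Here the global problem is solved for every $C^2$ potential $V\ge0$ on the real line. Let $R$ be
the scale factor and $k$ the curvature index, and let
\[
C=\frac{\kappa^2\rho_rR^4}{4|\beta|}\ge0,\qquad \kappa=\frac{8\pi}{3M_p^2},
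\]
be the conserved amount of radiation. Introduce the conditions
\begin{equation}\label{D}
D_s:\qquad \int_0^{\infty}\Omega^{-s}\,d\phi=\int_{-\infty}^{0}\Omega^{-s}\,d\phi=\infty .
\end{equation}
They do not depend on $\beta$, and $D_{3/4}\Rightarrow D_{1/2}\Rightarrow D_{1/4}$. For
$V\sim|\phi|^n$ the condition $D_s$ means $n\le1/s$. We prove that, for each fixed $k$ and $C$,
the following conditions are \emph{necessary and sufficient}.
\begin{center}
\begin{tabular}{l|c|c}
 & almost all solutions & almost all solutions are\\
 & exist for all times & geodesically complete\\ \hline
$k=0,-1$, any $C$ & $D_{1/4}$ & $D_{1/4}$\\
$k=+1$, $C\ge1/4$ & $D_{1/4}$ & $D_{1/4}$\\
$k=+1$, $C<1/4$ & $D_{1/2}$ & $D_{3/4}$
\end{tabular}
\end{center}
When a condition fails, the corresponding property fails on a nonempty open set of initial data.
For closed models without radiation, ``almost all'' can be replaced by ``all''. Under $D_{1/4}$,
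a nonstatic flat or open model is complete if and only if at some instant
\begin{equation}\label{crit}
\dot\phi^2>V+\frac1{4|\beta|},
\end{equation}
and it then bounces. Completeness refers throughout to the timelike and null geodesics of the
metric.

In Sec.~2 the equations are put in a form that is regular on $L_\pm$. The statements above are
proved in Sec.~3.

\section{Generalized cosmological Friedmann equations in regular form}

With $Z=1-\beta(\rho-3p)$ and $\hbar=c=1$, the generalized cosmological Friedmann equations
(GCFE) are \cite{M03,M80}
\begin{align}
\frac{k}{R^2}+\Big[\frac{d}{dt}\ln\big(R\sqrt{|Z|}\big)\Big]^2
&=\kappa\,\frac{\rho-\frac\beta4(\rho-3p)^2}{Z},\label{F1}\\
\frac1R\,\frac{d}{dt}\Big[R\,\frac{d}{dt}\ln\big(R\sqrt{|Z|}\big)\Big]
&=-\frac\kappa2\,\frac{\rho+3p+\frac\beta2(\rho-3p)^2}{Z}.\label{F2}
\end{align}
Here $\rho=\frac12\dot\phi^2+V+\rho_r$ and $p=\frac12\dot\phi^2-V+\frac13\rho_r$. With
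$H=\dot R/R$ and $V_\phi=dV/d\phi$, the matter equations are
\begin{equation}\label{KG}
\ddot\phi+3H\dot\phi=-V_\phi,\qquad \rho_rR^4=\mathrm{const}.
\end{equation}
We measure $t$ and $R$ in units of $2\sqrt{|\beta|/\kappa}$, the field in units of
$2/\sqrt\kappa$, and densities in units of $|\beta|^{-1}$. Then
\[
\beta=-1,\quad \kappa=4,\quad \Omega=1+4V\ge1,\quad Z=\Omega-\dot\phi^2,\quad C=4\rho_rR^4 .
\]

By a \emph{solution} we mean an inextendible pair of $C^2$ functions $R>0$, $\phi$ that obeys
(\ref{KG}), has $Z>0$ at some instant, and obeys the GCFE wherever $Z>0$. As in
Refs.~\cite{V04,M06}, $\dot H$ is thus continuous, and the solutions lying on $L_\pm$ are not
counted. A solution is \emph{global} if it is defined for all real $t$. Along a null geodesic,
$d\lambda=R\,dt$ is an affine parameter. Along a timelike geodesic with conserved momentum $J$,
the proper time is $\int(1+J^2/R^2)^{-1/2}dt$. Hence a solution is \emph{complete} exactly when
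\[
\sigma=\int\min(1,R)\,dt
\]
diverges at both ends. Complete solutions are global.

Let a prime denote the derivative with respect to conformal time, $d\eta=dt/R$, and
put\footnote{In Palatini language $|a|$ is the Einstein-frame scale factor, and the quantity
$\epsilon$ below is proportional to the Einstein-frame density of the field. The plateau potential
and the quartic kinetic term of that frame are known \cite{EERW}, as is the radiation-like
behaviour caused by the latter \cite{SDKT}. Continuation through a zero of the Einstein-frame
scale factor was used for a different model in Ref.~\cite{BCST}.}
\[
a=\pm R\sqrt Z,\qquad v=a',\qquad q=R^3\dot\phi .
\]
Since $\rho-3p=Z-1$, Eqs.~(\ref{F1}) and (\ref{F2}) multiplied by $a^2R^2$ read
\[
v^2+ka^2=R^4\big[4\rho+(Z-1)^2\big],\qquad av'-v^2=-R^4\big[2\rho+6p-(Z-1)^2\big].
\]
Their sum is $av'+ka^2=2a^2(a^2-R^2)$. For $Z>0$ the equations are therefore equivalent to the
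system
\begin{equation}\label{sys}
a'=v,\qquad v'=a(2a^2-2R^2-k),\qquad \phi'=\frac{q}{R^2},\qquad q'=-R^4V_\phi
\end{equation}
with the constraint
\begin{equation}\label{con}
v^2+ka^2-a^4-E=C,\qquad E=\frac{2q^2}{R^2}+\Omega R^4-2a^2R^2 ,
\end{equation}
where $R$ is found from
\begin{equation}\label{R}
\frac{a^2}{R^2}+\frac{q^2}{R^6}=\Omega(\phi).
\end{equation}
On $\Gamma=\{(a,v,\phi,q):(a,q)\ne(0,0)\}$ the left side of (\ref{R}) decreases in $R$ from
$\infty$ to $0$ with nonzero derivative. So $R$ is a positive $C^2$ function on $\Gamma$, and
(\ref{sys}) is a $C^1$ system there. This includes the bounds $L_\pm$, which are the points with
$a=0$.

Eq.~(\ref{R}) says that the expression for $E$ is stationary in $R$. Hence
\[
E_a=-4aR^2,\qquad E_\phi=4R^4V_\phi,\qquad E_q=4q/R^2 .
\]
Thus $\phi'=E_q/4$ and $q'=-E_\phi/4$. The system has zero divergence, and the left side of the
constraint is a first integral. Moreover,
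\begin{gather}
E=3R^4\dot\phi^2-a^2R^2=R^4(4\dot\phi^2-\Omega)=3\Omega R^4-4a^2R^2,\label{E}\\
E'=-4avR^2.\label{Ep}
\end{gather}
Inequality (\ref{crit}) is the inequality $E>0$.

Let us check that solutions correspond to trajectories of (\ref{sys}), (\ref{con}) on the bounds
as well. At $a=0$ we have $v^2=C+3\Omega R^4>0$. So the zeros of $a$ are simple, and every
trajectory gives a solution. Conversely, let a solution follow a trajectory up to an instant
$t_*$ inside its interval of definition. As $t\to t_*$ the trajectory stays in a compact subset of
$\Gamma$, so it extends past $t_*$. If $Z(t_*)>0$, the two continue to agree by uniqueness. If
$Z(t_*)=0$, then $\dot Z=0$ and $\ddot Z=2v^2/R^4>0$ at $t_*$. By (\ref{KG}) the function $Z$ of
the solution is $C^2$. Hence it is positive on both sides of $t_*$, and
$\mathrm{sign}(t-t_*)R\sqrt Z$ is $C^1$. Uniqueness applies again. The gluing of
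Refs.~\cite{M03,M06} is therefore the passage of $a$ through zero.

The change $(a,v)\to(-a,-v)$ does not alter the solution, and $(\eta,a,q)\to(-\eta,-a,-q)$
reverses time. It suffices to study the future end of a trajectory, where $\eta$, $t$, $\lambda$
tend to $\eta_+$, $t_+$, $\lambda_+$. We shall use the standard continuation principle: if one of
these limits is finite, the trajectory eventually stays outside any given compact subset of
$\Gamma$.

The following estimates will be needed. Put
\[
W=a^4+E=R^4\big[2\dot\phi^2+4V+(Z-1)^2\big].
\]
By (\ref{Ep}), $W'=2(a^2-R^2)(a^2)'$. Therefore
\begin{equation}\label{W}
W\ge2R^4\dot\phi^2+(a^2-R^2)^2,\qquad \big|(\sqrt{1+W}\,)'\big|\le\big|(a^2)'\big| .
\end{equation}
For $a\ne0$ put $\epsilon=W/a^4$. From $E\ge\Omega R^4-2a^2R^2\ge-a^4/\Omega$ and
(\ref{E})--(\ref{W}),
\begin{equation}\label{eps}
\epsilon\ge1-\frac1\Omega,\qquad \epsilon'=-\frac{12\dot\phi^2}{Z^2}\,\frac va,\qquad
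\frac{12\dot\phi^2}{Z^2}\le6\epsilon .
\end{equation}
Finally, put $\psi=\int_0^\phi\Omega^{-1/4}d\phi$ and $\chi=\int_0^\phi\Omega^{-1/2}d\phi$. Since
$\dot\phi^2\le\Omega$,
\begin{equation}\label{psi}
\psi'^{\,4}\le R^4\dot\phi^2\le E+a^2R^2 .
\end{equation}
Condition $D_{1/4}$ means that $\phi$ is bounded whenever $\psi$ is.

If $a$ and $W$ are bounded, then so are $R$, $v$, $E$ and $\psi'$, by (\ref{con}), (\ref{W}) and
(\ref{psi}). If $\phi$ is also bounded, so is $q$, by (\ref{R}). The trajectory then stays in a
compact subset of $\Gamma$ as long as $R$ is bounded away from zero.

\section{Regular and singular inflationary models in GTG}

\textbf{A. The stage of growing $|a|$.}
Assume $D_{1/4}$. Let $a>0$ and $v>0$ from some instant, marked by the index $0$, to the end of
the trajectory. If $k=+1$, assume also $a_0\ge2$. By (\ref{Ep}) and (\ref{eps}), $E$ and
$\epsilon$ do not increase.

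We first show that $\Omega$ is bounded. If $E$ becomes negative, then $\epsilon$ stays below a
constant smaller than $1$, and (\ref{eps}) bounds $\Omega$. Otherwise $E\ge0$ throughout. Then
(\ref{con}) gives $v\ge a^2/2$, and (\ref{Ep}) gives $4\int aR^2da\le E_0$. Using (\ref{psi}) and
$x^{1/4}\le1+x$ with $x=aR^2$, we find
\[
\int|d\psi|\le2\int\Big[E_0^{1/4}a^{-2}+a^{-7/4}+a_0^{-7/4}aR^2\Big]da<\infty .
\]
So $\phi$ is bounded. In both cases $\Omega\le K$ for a constant $K$, and $Z\le\Omega$ gives
$R\ge a/\sqrt K$.

The constraint and $\epsilon\le\epsilon_0$ show that $v/a^2$ is bounded. Hence
$d\ln a/dt=v/(aR)$ is bounded, and so is $\dot\phi$. On a finite interval of $t$ the quantities
$a$, $W$, $\phi$ and $1/R$ are therefore bounded, which forces $t_+=\infty$. \emph{Such a
solution is complete in the future, with $\Omega\le K$ and $R\ge a/\sqrt K$.}

\medskip
\textbf{B. Two families of measure zero.}
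Fix $k$ and $C$. Fixed points of (\ref{sys}) are static complete solutions. After their removal,
the constraint defines a three-dimensional manifold $M\subset\Gamma$ with the invariant Liouville
measure
\[
d\mu_0=\frac{da\,d\phi\,dq}{2|v|}=\frac{da\,dv\,d\phi}{4|\phi'|}.
\]
Each expression is valid where its denominator is nonzero. Each triple of coordinates corresponds
to at most two points of $M$, since $E$ increases strictly with $q^2$. ``Almost all'' means
outside a set of zero Lebesgue measure in local coordinates on $M$, so no choice of a probability
distribution is involved.\footnote{The Liouville measure was introduced into cosmology in
Ref.~\cite{GHS}. The method below follows the proofs that collisions are improbable in mechanics
\cite{Saari,Aiz}.}

The flow parametrized by $\lambda$ preserves $d\mu=R^2d\mu_0$. Count $\eta$ and $\lambda$ from
the initial point, and let $B$ be a measurable set of initial points with $\lambda_+\le T$. For a
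function $f\ge0$ on $M$, write $f\,d\eta=fR^{-2}d\lambda$. Fubini's theorem and the invariance of
$\mu$ give
\[
\int_Bd\mu\int_0^{\eta_+}f\,d\eta\le T\int_Mf\,d\mu_0 .
\]
If $f_j\ge0$ and $\liminf_j\int_0^{\eta_+}f_j\,d\eta\ge1$ on $B$, Fatou's lemma yields
\begin{equation}\label{flux}
\mu(B)\le T\,\liminf_{j\to\infty}\int_Mf_j\,d\mu_0 .
\end{equation}

\emph{Family I} consists of the trajectories with $\lambda_+<\infty$ and $a\to0$ on which,
eventually, $E\le0$ and $|\chi|\le\big|\ln|a|\big|+\mathrm{const}$. Take $f_j=|v/a|$ on the set
\[
e^{-j-1}\le|a|\le e^{-j},\qquad |\chi|\le2j,\qquad E\le0,
\]
and $f_j=0$ elsewhere. Each trajectory of the family has $\int f_j\,d\eta\ge1$ for large $j$. For
$E\le0$ we have $\dot\phi^2\le\Omega/4$ and $Z\ge3\Omega/4$, so
\[
|q|=|a|^3|\dot\phi|Z^{-3/2}\le|a|^3/\Omega .
\]
Since $d\phi/\Omega\le d\chi$, we obtain $\int f_j\,d\mu_0\le16je^{-3j}\to0$.

\emph{Family II} consists of the trajectories with $\lambda_+<\infty$ on which, toward the future,
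$a$ is bounded, $\phi$ is unbounded and $E\to0$. Consider those with $|a|\le A$, and fix
$\delta>0$. Take $f_j=|\phi'|$ on the set
\[
j\le|\phi|\le j+1,\qquad |a|\le A,\qquad |E|\le\delta,
\]
and $f_j=0$ elsewhere. Again $\int f_j\,d\eta\ge1$ for large $j$. For given $a$ the constraint
confines $v^2$ to an interval of length $2\delta$, and hence $v$ to a set of length at most
$2\sqrt{2\delta}$. So $\int f_j\,d\mu_0\le4A\sqrt{2\delta}$, where $\delta$ is arbitrary.

We apply (\ref{flux}) and take the union over integer $T$ and $A$. \emph{Families I and II have
measure zero.}

\medskip
\textbf{C. Flat and open models.}
Let $k\le0$ and assume $D_{1/4}$. Here $v^2=C+|k|a^2+W$. If $v=0$, then $\dot\phi=V=V_\phi=0$,
$Z=1$ and $k=C=0$, which is the static Minkowski solution. For every other solution we may take
$v>0$ throughout.

Suppose first that $a$ vanishes at some instant. This happens only once, and $E>0$ there. Step~A
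applies to both ends, so the solution is complete, and $\Omega$, $1/R$ and $\rho$ are bounded. By
(\ref{eps}),
\[
a^2v^2=Ca^2+|k|a^4+\epsilon a^6
\]
does not decrease while $a>0$. If $a$ were bounded in the future, then $W$ and $R$ would be
bounded. This would give $\eta_+=\infty$ and hence $a^2\to\infty$, a contradiction. So
$a\to\infty$ and $R\to\infty$. The same holds in the past. Thus $R$ attains a positive minimum,
and the model bounces.

To bound its curvature put $z=a/R$ and $h=v/R^2$. Both are bounded, by $z^2\le\Omega$ and the
constraint. From (\ref{sys}), (\ref{KG}) and the derivative of $z^2+\dot\phi^2=\Omega$,
\[
\dot z=h-Hz,\qquad \dot h=z\Big(2z^2-2-\frac k{R^2}\Big)-2Hh,\qquad
H=\frac{zh-3V_\phi\dot\phi}{z^2+3\dot\phi^2}.
\]
The last denominator is at least $1$. If $V\to\infty$ as $|\phi|\to\infty$, then $\phi$ is
bounded, and so $H$ and $\dot H$ are bounded for all $t$.

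Suppose now that $a$ never vanishes. After a time reversal, if necessary, $a<0$. Toward the future
$a^2$ decreases, so $W$ is bounded by (\ref{W}) and $E$ increases strictly. Also
$v^2/a^4=C/a^4+|k|/a^2+\epsilon$ does not decrease, so $v\ge ca^2$ with a constant $c>0$.

Assume that $a$ has a negative limit or that $E$ becomes positive. Since $v\ge ca^2$ and
$v^2\ge E$, in either case $v$ is bounded away from zero, and $\eta_+<\infty$. Then $\psi$ and
$\phi$ are bounded. The inequalities $R^2\ge a^2/\Omega$ and $3\Omega R^4\ge E$ keep $R$ away
from zero, which contradicts the continuation principle. Hence $a\to0$, and $E<0$ at all times.
It follows that $R^2\le4a^2/3$ and
\[
\lambda_+=\int\frac{R^2\,da}{v}<\infty,\qquad
\Big|\frac{d\chi}{da}\Big|=\frac{R|\dot\phi|}{v\sqrt\Omega}\le\frac1{R\sqrt\Omega}\le\frac1{|a|},
\]
where we used $v\ge R^2|\dot\phi|$. The solution is incomplete and belongs to Family~I.

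As a result, \emph{under $D_{1/4}$ a nonstatic flat or open model is complete if and only if
(\ref{crit}) holds at some instant. These models form an open set of full measure. Each touches
the bounds $L_\pm$ exactly once, has bounded energy density, and has $R\to\infty$ as
$t\to\pm\infty$. Its curvature is bounded if $V\to\infty$ as $|\phi|\to\infty$.}

The exceptional set is not empty. Let $C>0$, fix any $a_0<0$ and any $\phi_0$, and vary $q_0$.
The values of $q_0$ for which the trajectory reaches $a=0$ with $q>0$ form an open set, and so do
those for which it arrives with $q<0$. For large $|q_0|$ we have $E>0$. This persists up to $a=0$
and prevents $q$ from vanishing, so both sets are nonempty. Being disjoint, they cannot cover the
real line. For any remaining $q_0$ we have $R\to0$ and $\rho_r\to\infty$, and this takes a finite
time because $v\ge\sqrt C$.

\medskip
\textbf{D. Runaway solutions.}
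Let $k$, $C$ and $V$ be arbitrary. Consider a part of a trajectory on which $|a|\le A$ and
$0<E_1\le E\le E_2$. With $y=\Omega R^4$, Eq.~(\ref{E}) gives
\begin{equation}\label{y}
\Omega/4<\dot\phi^2\le\Omega,\qquad E_1\le3y\le E_2+4A^2\sqrt y .
\end{equation}
So $\phi$ is monotonic, $|\dot\phi|\asymp\Omega^{1/2}$ and $R\asymp\Omega^{-1/4}$. Here $\asymp$
means that the ratio lies between positive constants depending only on $A$, $E_1$, $E_2$.
Consequently
\begin{equation}\label{three}
d\eta\asymp\Omega^{-1/4}|d\phi|,\qquad dt\asymp\Omega^{-1/2}|d\phi|,\qquad
d\lambda\asymp\Omega^{-3/4}|d\phi| .
\end{equation}
This is the origin of the three exponents. We call a solution a \emph{runaway} if such bounds on
$a$ and $E$ hold up to its end. A runaway has $|\phi|\to\infty$, since otherwise it would stay in
a compact set with $\eta_+<\infty$.

Suppose that $D_{1/4}$ fails, say at $+\infty$. Take the nonempty open subset of $M$ given by
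\[
|a|<\tfrac12,\qquad |E-2|<\tfrac12,\qquad q>0,\qquad \phi>\phi_1 .
\]
While $|a|\le1$ and $1\le E\le3$, we have $W\le4$ and $R^2\le3$. Hence $|a'|\le\sqrt{C+5}$ and
$|E'|\le12\sqrt{C+5}$. By (\ref{three}) the elapsed conformal time is at most
$\mathrm{const}\cdot\int_{\phi_1}^\infty\Omega^{-1/4}d\phi$. For large $\phi_1$, neither $a$ nor
$E$ can change by $1/2$. All these solutions are therefore runaways, and $\eta_+$, $t_+$,
$\lambda_+$ are finite.

Since the integral converges, $\Omega$ is unbounded along them. So $\rho$ is unbounded and
$\liminf R=0$. If $H^2+k/R^2$ were bounded, $\dot R$ would be bounded. We would then have
$R\le\mathrm{const}\cdot(t_+-t)$ and $\eta_+=\infty$, which is false. The Kretschmann scalar is
at least $12(H^2+k/R^2)^2$. Thus, \emph{if $D_{1/4}$ fails, then for every $k$ and $C$ an open
set of solutions ends at a finite time with unbounded density and curvature.}

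In closed models the spatial curvature can hold $a$ near zero for an infinite conformal time. Let
$k=+1$, $C<1/4$ and $\theta=(1-4C)/16$. Suppose that $D_{3/4}$ fails, say at $+\infty$, and take
the nonempty open subset of $M$ given by
\begin{equation}\label{trap}
a^2<\tfrac12,\qquad |E-2\theta|<\tfrac12\theta,\qquad q>0,\qquad
\int_\phi^\infty\Omega^{-3/4}d\phi<\tfrac16\theta .
\end{equation}
While $\theta\le E\le3\theta$, the constraint gives $v^2+a^2-a^4<1/4$. So $a^2$ cannot reach
$1/2$, and $|v|<1/2$. By (\ref{Ep}), $|dE/d\lambda|\le\sqrt2$. By (\ref{y}),
$3y\le3/16+2\sqrt y$, so $y<1$ and
\[
d\lambda=R\,d\phi/\dot\phi\le2\Omega^{-3/4}d\phi .
\]
The total change of $E$ is thus less than $2\sqrt2\,\theta/6<\theta/2$, and $E$ never leaves
$(\theta,3\theta)$. These solutions are runaways with $\lambda_+<\infty$. As before, $\Omega$ is
unbounded and $\liminf R=0$, so $H^2+1/R^2$ is unbounded. \emph{All closed models with data
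(\ref{trap}) are incomplete and have unbounded density and curvature. By (\ref{three}) they end
at a finite time exactly when $\int^\infty\Omega^{-1/2}d\phi<\infty$.}

Convergence of the last integral implies that of $\int^\infty\Omega^{-3/4}d\phi$. All conditions
in the table are therefore necessary.

\medskip
\textbf{E. Closed models.}
It remains to prove sufficiency for $k=+1$. Each condition in the table implies $D_{1/4}$, which
we now assume. Consider the future of a solution on which $\sigma$ has a finite limit.

We first show that $a$ is bounded. In the region $|a|\ge1$, $\epsilon\le1/2$, Eq.~(\ref{eps})
gives $Z\le\Omega\le2$. There $R^2\ge a^2/2$ and $v^2\le(C+\frac12)a^4$, so
\[
\Big|\frac{d\ln|a|}{dt}\Big|\le\sqrt{2C+1},\qquad |\dot\epsilon|\le3\sqrt{2C+1},\qquad
|\dot\phi|\le\sqrt2 .
\]
At a point with $v=0$ and $|a|\ge2$ the constraint gives $\epsilon\le1/4$. From such a point the
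solution continues within the region for a time of at least $1/(12\sqrt{2C+1})$, with
$R\ge1/\sqrt2$. Hence $\sigma$ grows by a fixed amount, and there are no such points near the end
of our trajectory. If $a$ were unbounded, there would be an instant after all such points with
$|a|>2$ and $av>0$. From then on $|a|$ would increase, and the solution would be future complete
by Step~A. So $|a|\le A$ for some $A$.

At the zeros of $v$ we have $W\le A^2$. On an interval where $a$ is monotonic, $\sqrt{1+W}$
changes by at most $2A^2$, by (\ref{W}). Every instant is joined by such an interval to the
initial instant or to a zero of $v$. Hence $W$ is bounded, and so are $R$, $v$ and $\psi'$.
Because $R$ is bounded, $\lambda_+<\infty$. Since $dE/d\lambda=-4av$ is bounded, $E$ has a finite
limit $E_+$. There are two alternatives:
\begin{itemize}
\item[(a)] $\phi$ is bounded. The continuation principle then gives $(a,q)\to0$, so $R\to0$ and
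$E_+=0$.
\item[(b)] $\phi$ is unbounded. Then $\psi$ is unbounded, so $\eta_+=\infty$.
\end{itemize}

The case $E_+<0$ is impossible. Indeed, (b) would hold, while $a^2R^2\ge-E$ would keep $R$ away
from zero. This would give $\lambda_+=\int R^2d\eta=\infty$.

Let $E_+=0$ and $C>0$. In case (b) the trajectory belongs to Family~II. In case (a) we have
$v^2\to C$, so $a^2$ eventually decreases to zero and $E$ increases to zero. The trajectory then
belongs to Family~I.

Let $E_+=0$ and $C=0$. Eventually $v^2+a^2-a^4=E<3/16$, so either $a^2<1/2$ or $a^2>3/4$ from
then on. In the first case
\[
E\ge v^2+a^2/2\ge\sqrt2\,|av| ,
\]
and $E>0$; at $a=0$ this follows from (\ref{E}). Then $|dE/d\lambda|\le2\sqrt2\,E$, and $E$
cannot tend to zero at finite $\lambda$. In the second case (b) holds. Taking $a>0$, we have
$v'\ge a/2-2AR^2$. Since $\eta_+=\infty$ and $\int R^2d\eta<\infty$, this makes $v$ unbounded.
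So $E_+=0$ does not occur for $C=0$.

Finally, let $E_+>0$. The solution is a runaway and (b) holds. The constraint reads
\[
v^2=\big(a^2-\tfrac12\big)^2+C+E-\tfrac14 .
\]
Since $a$ is bounded and $\eta_+=\infty$, we must have $C+E_+\le1/4$, and so $C<1/4$. By
(\ref{three}), $\lambda_+<\infty$ means that $D_{3/4}$ fails. If also $t_+<\infty$, then
$D_{1/2}$ fails.

As a result, \emph{under $D_{1/4}$ every future-incomplete closed model is a runaway, apart from
a set of measure zero which is empty for $C=0$. Such runaways require $C<1/4$ and the failure of
$D_{3/4}$. They end at a finite time only if $D_{1/2}$ fails.} Together with time reversal and
Steps~C and~D, this proves all the statements of Sec.~1.

\medskip
\textbf{F. Example.}
Take $V=\frac12m^2\phi^2$ with $m=10^{-6}M_p$ and $\beta=-10^{14}M_p^{-4}$, as in
Ref.~\cite{M03}. Almost all flat and open models are complete bouncing models of bounded
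curvature. The solution computed in Ref.~\cite{M03} is one of them: its data
$\dot\phi_0^2\approx3.97V_0$, $|\beta|V_0=10^8$ satisfy (\ref{crit}).

Now take a closed model with $C=0$. In our units $\Omega=1+(300/\pi)\phi^2$, and
\[
\int_\phi^\infty\Omega^{-3/4}d\phi<2\Big(\frac{\pi}{300}\Big)^{3/4}\phi^{-1/2}<\frac1{96}
\qquad\text{for }\phi\ge40 .
\]
So (\ref{trap}) holds for a model that starts on $L_+$ with $\phi\ge40$ and
$R=(24\Omega)^{-1/4}$. In ordinary units one such model has $\phi=30M_p$,
$R\approx1.5\cdot10^5M_p^{-1}$ and $\rho\approx1.4\cdot10^{-9}M_p^4$. It starts far from
Planckian conditions, yet it and all nearby models are singular.

Along these solutions $Z/\Omega=O(\Omega^{-1/2})$ and $3\Omega R^4\to E_+$. In ordinary units,
$\dot\phi/\phi\to\sqrt2\,m$ and $R\sqrt\phi$ tends to a positive constant. The density becomes
infinite as $t\to\infty$, which every light ray reaches at a finite affine distance. The singular
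behaviour of the discarded $L_+$-solution is thus approached by an open set of smooth solutions.
For $V\propto\phi^4$ the corresponding closed models end at a finite time, with $H$ unbounded.
For $V\propto\phi^6$ open sets of flat and open models also end at a finite time.

\section{Conclusion}

Whether inflationary models of GTG are generically nonsingular is decided by the integrals
(\ref{D}). If the potential grows no faster than $\phi^4$, almost all flat and open models bounce
and are complete. They are selected by the kinetic dominance (\ref{crit}), which in GR prevents a
bounce. Closed models are generically complete for the same potentials when
$\kappa^2\rho_rR^4\ge|\beta|$. With less radiation the limiting power is $|\phi|^{4/3}$, so
plateau potentials qualify and the massive field does not.

The results concern the metric and the matter of exactly homogeneous isotropic models. They do not
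remove the known divergence of the torsion or nonmetricity function, proportional to $\dot Z/Z$,
on $L_\pm$ \cite{M06}. Nor do they address the growth of anisotropy and perturbations near $Z=0$,
found for fluids in Refs.~\cite{BO,Koi}.

\begin{thebibliography}{99}\small
\bibitem{BGV} A. Borde, A. H. Guth and A. Vilenkin, Phys. Rev. Lett. \textbf{90}, 151301 (2003).
\bibitem{BGKZ} V. A. Belinsky, L. P. Grishchuk, I. M. Khalatnikov and Ya. B. Zeldovich,
Phys. Lett. B \textbf{155}, 232 (1985).
\bibitem{M03} A. V. Minkevich, Regular inflationary cosmology and gauge theories of gravitation,
Nonlinear Phenom. Complex Syst. \textbf{6}, 824 (2003); gr-qc/0307026.
\bibitem{M80} A. V. Minkevich, Phys. Lett. A \textbf{80}, 232 (1980).
\bibitem{MG00} A. V. Minkevich and A. S. Garkun, Class. Quantum Grav. \textbf{17}, 3045 (2000).
\bibitem{V03} G. V. Vereshchagin, Int. J. Mod. Phys. D \textbf{12}, 1487 (2003); astro-ph/0305039.
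\bibitem{V04} G. V. Vereshchagin, On the problem of cosmological singularity within gauge theories
of gravitation, gr-qc/0309036v3.
\bibitem{M06} A. V. Minkevich, Gauge approach to gravitation and regular Big Bang theory,
Grav. Cosmol. \textbf{12}, 11 (2006); gr-qc/0506140.
\bibitem{MG05} A. V. Minkevich and A. S. Garkun, Analysis of inflationary cosmological models in
gauge theories of gravitation, gr-qc/0512130.
\bibitem{BOS} C. Barrag\'an, G. J. Olmo and H. Sanchis-Alepuz, Bouncing cosmologies in Palatini
$f(R)$ gravity, arXiv:0907.0318.
\bibitem{BO} C. Barrag\'an and G. J. Olmo, Isotropic and anisotropic bouncing cosmologies in
Palatini gravity, arXiv:1005.4136.
\bibitem{Koi} T. S. Koivisto, Bouncing Palatini cosmologies and their perturbations,
arXiv:1004.4298.
\bibitem{EERW} V.-M. Enckell, K. Enqvist, S. R\"as\"anen and L.-P. Wahlman, Inflation with $R^2$
term in the Palatini formalism, arXiv:1810.05536.
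\bibitem{SDKT} S. S\'anchez L\'opez, K. Dimopoulos, A. Karam and E. Tomberg, Observable
gravitational waves from hyperkination in Palatini gravity and beyond, arXiv:2305.01399.
\bibitem{BCST} I. Bars, S.-H. Chen, P. J. Steinhardt and N. Turok, arXiv:1207.1940.
\bibitem{GHS} G. W. Gibbons, S. W. Hawking and J. M. Stewart, Nucl. Phys. B \textbf{281}, 736
(1987).
\bibitem{Saari} D. G. Saari, Trans. Amer. Math. Soc. \textbf{162}, 267 (1971); \textbf{181}, 351
(1973).
\bibitem{Aiz} M. Aizenman, Duke Math. J. \textbf{45}, 809 (1978).
\end{thebibliography}

\end{document}
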